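# Threshold, Scaling Laws and Chaotic Phase Slips of Measure Synchronization in Coupled φ⁴ Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition to measure synchronization (MS) in two coupled $\phi^4$ oscillators is established rigorously at weak coupling. The critical coupling is obtained in closed form. Below it no orbit is synchronized, and above it all but an exponentially small fraction are exactly synchronized. In the weak-coupling limit the bare energy has a unique minimum at the transition, and the critical laws for the energies are inverse logarithmic. Chaotic MS is proved to exist at every sufficiently small coupling: every sequence of $2\pi$ phase slips occurs, and for unbiased slips the phase difference converges to a Brownian motion. The proof shows that the separatrices of the antiphase mode cross, and it needs no numerical input.

&nbsp;

From Huygens's clocks to coupled chaotic circuits, synchronization has usually meant that orbits approach one another. Hamiltonian flows preserve volume and have no attractors, so they call for another notion. Hampton and Zanette [1] supplied one. Beyond a critical coupling, two identical subsystems may visit their phase planes with the same invariant measure. This is measure synchronization (MS).

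Wang and Hu [2] simulated MS in two coupled $\phi^4$ oscillators. They found that the bare energy is smallest at the critical coupling $\varepsilon_c$. They fitted the density of the phase difference at $\pi$ by $(\varepsilon_c-\varepsilon)^{-2}$, and the amplitude of the locked phase by an exponential. In chaotic states they saw $2\pi$ slips resembling a random walk, and they left a strict explanation as an open problem. Later simulations gave critical exponents $1/3$ and $1/2$ [3], whereas Ref. [1] had reported a logarithmic singularity in another model. Tian et al. [4] identified separatrix crossing as the mechanism from numerical Poincaré sections, and Ghosh et al. [5] studied windows of desynchronization above the transition. Formal averaging gives a related saddle criterion for energy localization [6]. To our knowledge, neither the transition nor chaotic MS has been proved for this model. In this paper we prove both at weak coupling, for the full equations and for infinite time, and we derive the scaling functions.

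The Hamiltonian is
$$H=\frac{p_1^2+p_2^2}{2}+\frac{q_1^4+q_2^4}{4}+\varepsilon V,\qquad V=\frac{(q_1-q_2)^2}{2}.\tag{1}$$
An orbit is MS if the time average of $f(q_1,p_1)-f(q_2,p_2)$ tends to zero for every continuous $f$. Let $e_i$ be the time average of the bare energy $p_i^2/2+q_i^4/4$, and let $e_I=E-e_1-e_2$, where $E$ is the total energy. If an average does not converge, our statements apply to each of its limit points.

The scaling $(q,p,t,\varepsilon)\to(sq,s^2p,t/s,s^2\varepsilon)$ shows that only $\varepsilon/\sqrt E$ matters, so we fix $E=1/2$. The initial conditions of Ref. [2] belong to the family
$$q_1=q_2=0,\qquad p_1,p_2>0.\tag{2}$$

Let $K=1.854\ldots$ be the complete elliptic integral of modulus $1/\sqrt2$, and put $\omega=\pi/2K$. The free motion is given by [7]
$$u(\theta)=\operatorname{cn}(\theta/\omega)=\sum_{n=1,3,\dots}u_n\cos n\theta,\qquad u_n=\frac{2\sqrt2\,\omega}{\cosh(n\pi/2)}.$$
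Write $q_i=A_iu(\theta_i)$ and $p_i=\omega A_i^2u'(\theta_i)$. The bare energy is $A_i^4/4$, and the action conjugate to $\theta_i$ is $A_i^3/3\omega$. Set
$$h=\sqrt\varepsilon,\qquad \psi=\frac{\theta_1+\theta_2}{2},\qquad\varphi=\theta_1-\theta_2,\qquad v=\frac{A_1^3-A_2^3}{6h}.$$
The phase difference $\varphi$ is followed on the real line. Exchange of the oscillators is the symmetry $S:(\psi,\varphi,v)\mapsto(\psi,-\varphi,-v)$.

Let $V_0(\psi,\varphi)$ be $V$ at $A_1=A_2=1$. It has period $\pi$ in $\psi$, and its mean is
$$W(\varphi)=\sum u_n^2\sin^2\frac{n\varphi}{2}.$$
Legendre's relation gives $W_\pi:=W(\pi)=\pi/K^2$. Define
$$U(\varphi)=W_\pi-W(\varphi)=W(\varphi+\pi),\qquad k=\frac{v^2+W(\varphi)}{W_\pi},$$
with $k=\infty$ if some $A_i$ vanishes. On the family (2) we have $\psi=-\pi/2$, $\varphi=0$ and $A_i^4=2p_i^2$. For bounded $k$ this gives $k=(\varepsilon_c/\varepsilon)(1+O(\varepsilon))$, where
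$$\varepsilon_c=\frac{\sqrt2K^2}{4\pi}\left(\sqrt{p_1}-\sqrt{p_2}\right)^2 .\tag{3}$$
The first result is that this is the critical coupling. Below, $c$ and $C$ denote positive constants independent of $\varepsilon$.

**Theorem 1.** *Fix $0<\delta<1/2$, take $|\varphi(0)|\le\pi$, and let $\varepsilon$ be sufficiently small.*

*(i) Every orbit with $k(0)\ge1+\delta$ has $|e_1-e_2|\ge c\sqrt\varepsilon$ and is not MS.*

*(ii) Every orbit with $k(0)\le1-\delta$ is phase locked: $|\varphi(t)|\le\pi-c$ for all $t$.*

*(iii) Among initial conditions with $\delta\le k\le1-\delta$, all but a fraction $O(e^{-c/\sqrt\varepsilon})$ give quasiperiodic MS orbits. The fraction may be measured by volume on the energy surface or by length along the family (2).*

For $p_1=0.1$ and $p_2=0.2$, Eq. (3) gives $0.0066$, while Ref. [2] reports $0.0032$. Later work on the same initial condition [5] writes the coupling term without the factor $1/2$. In that convention Eq. (3) gives $0.0033$, which suggests that the difference is one of normalization.

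To state the scaling laws, define for $k\ne1$
$$\rho_k(\varphi)=\frac{1}{T(k)\sqrt{kW_\pi-W(\varphi)}},\qquad G(k)=\frac1k\int W\rho_k\,d\varphi .$$
Here $\rho_k$ is supported on the part of $[-\pi,\pi]$ where the radicand is positive, and $T(k)$ normalizes it. Let $\rho_1$ be the point mass at $\pi$. Also put
$$\lambda=\frac1{\sqrt6\,\omega},\qquad J=\int_{-\pi}^{\pi}\sqrt U\,d\varphi,\qquad L=\ln\frac1{|k-1|}.$$

**Theorem 2.** *On the family (2), let $\varepsilon\to0$ with $k=\varepsilon_c/\varepsilon>0$ fixed. Then, with no exceptional initial conditions, the distribution of $\varphi$ modulo $2\pi$ tends weakly to $\rho_k$, and*
$$\frac{e_I}{\varepsilon_c}\to G(k),\qquad \frac{|e_1-e_2|}{\sqrt\varepsilon}\to\begin{cases}4\pi/T(k),&k>1,\\0,&k\le1.\end{cases}$$
*For $k<1$, $\sup_t|\varphi|$ tends to the root $\varphi_m\in(0,\pi)$ of $W(\varphi_m)=kW_\pi$.*

*The function $G$ increases strictly on $(0,1]$ and decreases strictly on $[1,\infty)$. As $k\to1$,*
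$$W_\pi-G\sim\frac{\lambda J}{L},\qquad \frac{4\pi}{T}\sim\frac{4\pi\lambda}{L},\tag{4}$$
$$\rho_k(\pi)\sim\frac{\lambda}{L\sqrt{W_\pi(k-1)}}\quad(k>1),\qquad \pi-\varphi_m\sim\frac{\sqrt{W_\pi(1-k)}}{\lambda}\quad(k<1).\tag{5}$$

In this limit, therefore, $e_1+e_2$ decreases up to $\varepsilon_c$ and increases beyond it, as observed in Ref. [2]. The energy gap closes continuously, but more slowly than any power. The density at $\pi$ has exponent $1/2$ with a logarithmic correction, and the amplitude has a square-root singularity.

The proofs rest on three lemmas. The first two are stated for complex $\varphi$ because the chaotic case will need this.

**Lemma 1.** *$U$ is meromorphic, and it is holomorphic for $|\operatorname{Im}\varphi|<\pi$. Near $\varphi=i\pi$,*
$$U=\frac{4\omega^2}{\zeta}+O(1),\qquad\zeta=\pi+i\varphi.\tag{6}$$
*In the square $Q=\{0<\operatorname{Re}\varphi,\operatorname{Im}\varphi<\pi\}$ one has $\operatorname{Im}U<0$. Apart from the zero at $\pi$ and the poles at the upper corners, $U$ is positive on the left and bottom sides and negative on the right side. Moreover $W'>0$ on $(0,\pi)$, and $U''(\pi)=2\lambda^2$.*

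*Proof.* Insert $\cosh^{-2}(n\pi/2)=4\sum_{m\ge1}(-1)^{m-1}me^{-mn\pi}$ in the series for $U$ and sum over odd $n$. With $w=\cos\varphi$ and $C_m=\cosh m\pi$,
$$U=\frac{W_\pi}{2}+4\omega^2\sum_{m\ge1}(-1)^{m-1}m\sinh(m\pi)\left[\frac1{C_m-w}-\frac1{C_m+w}\right].$$
This gives the continuation and Eq. (6). The ratio $\operatorname{Im}U/\operatorname{Im}w$, which becomes $dU/dw$ for real $w$, is $4\omega^2$ times
$$\sum_{m\ge1}(-1)^{m-1}m\sinh(m\pi)\left(|C_m-w|^{-2}+|C_m+w|^{-2}\right).$$
On $\overline Q$ we have $|w|\le C_1$. The first term then exceeds $0.04$, and the negative terms total less than $0.02$ in modulus, so the ratio is positive. The sign statements follow, because $\operatorname{Im}w<0$ in $Q$ and $U=0$ at $w=-1$. Finally $U''(\pi)=W''(0)=\langle u'^2\rangle=1/(3\omega^2)$ by the virial theorem. ∎

Let $P:(\varphi,v)\mapsto(\hat\varphi,\hat v)$ be the map from $\psi=-\pi/2$ to $\psi=\pi/2$ on the energy surface. Since $H$ has period $\pi$ in $\psi$, the iterates of $P$ describe the motion. The map is analytic and exact area preserving, and it commutes with $S$ and with $\varphi\mapsto\varphi+2\pi$. By time reversal, the reflection $(\varphi,v)\mapsto(-\varphi,v)$ conjugates $P$ to $P^{-1}$. The antiphase mode $q_2=-q_1$ gives the fixed points $O_j=((2j+1)\pi,0)$.

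**Lemma 2.** *Fix $\gamma,B>0$. Suppose that $d=\pi-|\operatorname{Im}\varphi|>\gamma|\operatorname{Re}\varphi|$, that $|v|\le Bd^{-1/2}$, and that $\kappa=hd^{-3/2}$ is small enough. Then $P$ continues holomorphically to $(\varphi,v)$. With $\varphi_*=\varphi+\pi hv$,*
$$\hat v=v+\pi hU'(\varphi_*)+O(\kappa h/d),\qquad\hat\varphi=\varphi_*+\pi h\hat v+O(h^2/d).\tag{7}$$

*Proof.* Use the real variable $\psi$ as time, and put $a=hv$ and $D=|\psi|+d$. Note that $\varepsilon/d^2=\kappa^2d$, and that initially $a=O(\kappa d)$.

The poles of $u$ are simple and lie at $i\pi/2+\pi\mathbb Z+i\pi\mathbb Z$. Assume for the moment that $|\varphi(\psi)-\varphi|\le d/2$ and that the $A_i$ stay near $1$. Then the angles $\psi\pm\varphi(\psi)/2$ stay at distance at least $cD$ from the poles. So $V$ and its derivatives in $A_i$ are $O(D^{-2})$, and each derivative in an angle costs a further factor $D^{-1}$.

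Initially $D\ge\pi/2$, so $H=1/2$ gives $A_i=1+O(\kappa d)$. Hamilton's equations give $\dot\psi=\omega(A_1+A_2)/2+O(\varepsilon/D^2)$ and $dA_i/d\psi=O(\varepsilon/D^3)$. Hence $A_i=1+O(\kappa d)$ throughout, and
$$\frac{d\varphi}{d\psi}=2a+O\!\left(\frac\varepsilon d+\frac\varepsilon{D^2}\right),\qquad\frac{da}{d\psi}=-\varepsilon\,\partial_\varphi V_0(\psi,\varphi(\psi))+O\!\left(\frac{\varepsilon\kappa d}{D^3}\right).$$
In particular $\varphi(\psi)-\varphi=O(\kappa d)$, so the assumed bounds persist.

Now $a(\psi)$ is within $O(\varepsilon/D^2)$ of its initial value for $\psi\le0$, and of its final value for $\psi\ge0$. Integrating the first equation gives $\varphi(0)=\varphi_*+O(\varepsilon/d)$ and the formula for $\hat\varphi$. It also gives $\varphi(\psi)-\varphi_*=O(\kappa dD)$. Thus $\varphi(\psi)$ can be replaced by $\varphi_*$ in the second equation, within its error. Integrating that equation gives $\hat v$. ∎

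On a fixed complex neighborhood of a bounded real region, Eq. (7) says that $P$ is within $O(h^2)$ of the time-$2\pi h$ map of the averaged flow
$$\frac{d\varphi}{d\tau}=v,\qquad\frac{dv}{d\tau}=\frac12U'(\varphi).\tag{8}$$
This flow conserves $k$. Its period is $2T(k)$ for $k<1$ and $T(k)$ for $k>1$. The points $O_j$ are saddles of $P$, with multipliers $1\pm2\pi\lambda h+O(h^2)$.

**Lemma 3.** *$T'$ and $G'$ are positive on $(0,1)$ and negative on $(1,\infty)$.*

*Proof.* For $k>1$ it is clear that $T'<0$. Also $(kG)'$ is $-W_\pi/2$ times the covariance of $W$ and $(kW_\pi-W)^{-1}$ under $\rho_k$. This covariance is positive, so $G'<0$.

For $k<1$, let $\varphi=\Phi(s)$ invert $s=\sqrt{W/W_\pi}$. Then
$$T=\frac2{\sqrt{W_\pi}}\int_0^{\pi/2}\Phi'(\sqrt k\sin\beta)\,d\beta,\qquad\frac G{W_\pi}=\frac{\int_0^{\pi/2}\sin^2\beta\;\Phi'(\sqrt k\sin\beta)\,d\beta}{\int_0^{\pi/2}\Phi'(\sqrt k\sin\beta)\,d\beta}.$$
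It suffices to show that $\chi(s)=s\Phi''/\Phi'=1-2WW''/W'^2$ increases strictly. Since $\chi(0)=0$, this gives $\Phi''>0$ and hence $T'>0$. It also gives $G'>0$, because $2kG'/W_\pi$ is the covariance of $\sin^2\beta$ and $\chi(\sqrt k\sin\beta)$ under the weight $\Phi'$.

Write $W=u_1^2F(y)$ with $y=\sin^2(\varphi/2)$. Then
$$\frac{WW''}{W'^2}=\frac{FF''}{F'^2}+\frac{F}{yF'}\,\frac{1-2y}{2(1-y)}.\tag{9}$$
By the standard bounds for Chebyshev polynomials, the first three $y$-derivatives of $\sin^2(n\varphi/2)$ are bounded by $n^2$, $2n^2(n^2-1)/3$ and $4n^2(n^2-1)(n^2-4)/15$. We have $u_3^2/u_1^2<0.00204$, $u_5^2/u_1^2<4\times10^{-6}$, and in general $u_n^2/u_1^2<26e^{-n\pi}$. Hence on $[0,1]$
$$|F'-1|<0.02,\qquad|F''|<0.1,\qquad|F'''|<0.21.$$
It follows that $(FF''/F'^2)'<0.33$, that $F/(yF')>0.96$, and that $|(F/(yF'))'|<0.16$. The $y$-derivative of (9) is therefore less than $0.33-0.80/[2(1-y)^2]$, which is negative. ∎

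*Proof of Theorem 1.* We use two published results.

(a) An analytic exact symplectic map that is $O(h)$-close to the identity on a fixed complex domain is, on a smaller domain, $O(e^{-c/h})$-close to the time-one map of an analytic autonomous Hamiltonian [8].

(b) Let an analytic exact area-preserving map be $\nu$-close, on a fixed complex neighborhood of an annulus, to an integrable map with twist bounded away from zero. For small $\nu$, a diffeomorphism $C^1$-close to the identity carries a family of circles of constant action to invariant curves, on which the map is conjugate to irrational rotations. The omitted actions have measure $O(\nu^c)$ [9].

Take a compact annulus of periodic orbits of (8), and let $n=\lfloor1/h\rfloor$. By (a) and Gronwall's inequality, $P^n$ is $O(e^{-c/h})$-close to an integrable map. That map tends to the time-$2\pi$ map of (8), whose twist is nonzero by Lemma 3. So (b) gives $P^n$-invariant curves $\Gamma$ near the level curves of $k$. They omit a fraction $O(e^{-c/h})$ of the annulus, and of the transversal line $\varphi=0$.

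Each $\Gamma$ meets $P\Gamma$, by exact area preservation. Both are minimal sets of $P^n$, so $P\Gamma=\Gamma$. Thus $\Gamma$ sweeps out a uniquely ergodic invariant torus, which separates the energy surface. For small $\varepsilon$ such tori exist near any prescribed level $k\ne0,1$. Hence
$$\sup_t|k(t)-k(0)|\to0\quad\text{as }\varepsilon\to0,\tag{10}$$
uniformly for bounded $k(0)$. This proves (ii).

The two tori near $k=1+\delta/2$ confine every orbit in (i) to $v\ge c$ or to $v\le-c$. This proves (i).

If $k<1$, the curves $\Gamma$ and $S\Gamma$ surround the origin and enclose equal areas. They therefore meet, and so they coincide. The torus is then invariant under $S$, and so is its unique invariant measure. The two marginals are equal, which proves (iii). ∎

*Proof of Theorem 2.* Let $\mu_\varepsilon$ be a limit of the empirical measures of the $P$-orbit on the cylinder. It is $P$-invariant, so for smooth $f$
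$$0=\frac1{2\pi h}\int(f\circ P-f)\,d\mu_\varepsilon=\int\left(v\,\partial_\varphi f+\tfrac12U'\partial_vf\right)d\mu_\varepsilon+O(h).$$
Every weak limit as $\varepsilon\to0$ is therefore invariant under (8). By (10) it lies on one component of the level set $k$. That component carries exactly one invariant probability measure, and its $\varphi$-marginal is $\rho_k$.

During one return, $\varphi$ and $v$ change by $O(h)$, and $\dot\psi=\omega+O(h)$. Also $V=V_0+O(h)$ and $(A_1^4-A_2^4)/4=2hv+O(h^2)$. Under (8) the mean of $v$ is $\pm2\pi/T$ for $k>1$ and zero otherwise. The stated limits follow.

Near $\pi$ use the coordinate $x=\pm\sqrt U$, for which $d\varphi=(\lambda^{-1}+O(x))\,dx$. This gives
$$T=\int\frac{d\varphi}{\sqrt{U+(k-1)W_\pi}}=\frac L\lambda+O(1).$$
Furthermore,
$$W_\pi-kG=\int U\rho_k\,d\varphi=\frac1T\int\sqrt{U+(k-1)W_\pi}\,d\varphi-(k-1)W_\pi=\frac{J+o(1)}{T}.$$
Together with $U\sim\lambda^2(\varphi-\pi)^2$, these give (4) and (5). In particular $G$ is continuous at $1$, and Lemma 3 gives its monotonicity. ∎

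We now turn to chaotic states, which lie in the layer around $k=1$ that Theorem 1 leaves out. We code a forward slip by $1$, a backward slip by $-1$, and a stay near the antiphase mode by $0$.

**Theorem 3.** *There is $\varepsilon_0>0$ such that for every $0<\varepsilon<\varepsilon_0$ the following holds with some even integer $N$. Each sequence $\sigma\in\{-1,0,1\}^{\mathbb Z}$ is realized by an orbit in a compact uniformly hyperbolic set, hence with positive Lyapunov exponent. At the time $t_n$ of its $(nN)$th return, this orbit satisfies*
$$|\varphi(t_n)-\pi-2\pi(\sigma_0+\dots+\sigma_{n-1})|<1.\tag{11}$$
*Let the $\sigma_n$ be independent and identically distributed, with $1$ and $-1$ both possible.*

*(i) If $1$ and $-1$ are equally likely, the orbit is almost surely MS. As $s\to\infty$, the process $\varphi(st)/\sqrt s$ converges in law to a nondegenerate Brownian motion.*

*(ii) Otherwise, almost surely $\varphi$ drifts linearly and the orbit is not MS.*

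*Moreover, the family (2) contains a point with $k=1+O(\sqrt\varepsilon)$ such that each of its neighborhoods in that family contains chaotic orbits of both kinds.*

The main task is to show that the stable and unstable curves of the saddles do not coincide. Their distance is smaller than any power of $\varepsilon$, so the ordinary Melnikov method does not decide this. The asymptotic theory of Ref. [10] assumes a polynomial or trigonometric-polynomial potential, whereas $U$ has poles.

Following Lazutkin [11], we continue the stable curve to a complex singularity, where $P$ reduces to a map without parameters. We then exclude coincidence by an argument modeled on Ushiki's theorem for entire maps [12]. No splitting constant has to be computed.

Let $\varphi_0(\tau)$ be the separatrix of (8) with $\varphi_0(0)=0$ and $g:=\varphi_0'=\sqrt{U(\varphi_0)}$. It is odd. In imaginary time it climbs the imaginary axis, with $g$ real, and it reaches the pole $i\pi$ at $\tau=i\tau_*$, where $\tau_*=\int_0^\pi U(iy)^{-1/2}dy$. With $z=\tau-i\tau_*$, Eq. (6) gives
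$$\pi+i\varphi_0=(3i\omega z)^{2/3}\left(1+O(z^{2/3})\right).\tag{12}$$

By Lemma 1, the vector field $\sqrt U$ points rightward and downward in $Q$, and the bottom and right sides are invariant. So every real-time trajectory starting on the left side tends to $\pi$. So does the trajectory that leaves the pole, since by (12) it enters $Q$ at $\arg\zeta=\pi/3$. Thus $\varphi_0$ is holomorphic, with $g\neq0$, near every point of the half-strip $\operatorname{Re}\tau\ge0$, $0\le\operatorname{Im}\tau\le\tau_*$ other than $i\tau_*$. For large $\operatorname{Re}\tau$, linearization at $\pi$ makes it a holomorphic function of $e^{-\lambda\tau}$.

These facts and compactness extend $\varphi_0$, for small $\alpha>0$, to the convex domain $\Sigma(0)$, where
$$\Sigma(r_0)=\{\,i\tau_*-r(i+\alpha)+te^{i\beta}:\ r_0<r<\tau_*+\alpha,\ t>0,\ |\beta|<\alpha\,\}.$$
Put $\mu=\min(|z|,1)$. On $\Sigma(0)$ the point $\varphi_0(\tau)$ satisfies $d>\gamma|\operatorname{Re}\varphi_0|$ for some $\gamma>0$, and
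$$d\asymp\mu^{2/3},\qquad|g|\asymp\mu^{-1/3}e^{-\lambda\operatorname{Re}z},\qquad\kappa\asymp h/\mu,$$
where $\asymp$ means equality up to bounded factors. For $|b|<|g|^2/2$ we use the coordinates $(\tau,b)$ defined by
$$\varphi=\varphi_0(\tau),\qquad v=g\sqrt{1+b/g^2},$$
so that $b=v^2-U(\varphi)$.

**Lemma 4.** *For large fixed $R$ and all small $h$, there is a holomorphic function $b_s$ on $\Sigma(Rh)$, real for real $\tau$, with the following property. The forward orbit of each point $(\tau,b_s(\tau))$ stays over $\Sigma(Rh)$, and at every step*
$$|b|\le C\kappa|g|^2<\frac{|g|^2}2,\qquad\left|\frac{\hat\tau-\tau}{2\pi h}-1\right|\le C\kappa\le\frac\alpha2.\tag{13}$$

*Proof.* Within distance $c\mu|g|$ of $\varphi_0(\tau)$ we have $|U'|\le C|g|/\mu$ and $|U''|\le C/\mu^2$. Lemma 2 gives
$$\hat\varphi-\varphi=2\pi hv+O(\kappa h|g|),\qquad\hat v-v=\pi hU'(\varphi)+O(\kappa^2|g|).$$
Near $O_0$, where $g$ is small, this uses the fact that the remainders are holomorphic, are $O(h^2)$ on a fixed neighborhood, and vanish at $O_0$. The first-order terms cancel in $b$, and we obtain
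$$\hat b-b=O(\kappa^2|g|^2),\qquad\hat\tau-\tau=2\pi h\left[1+O(\kappa+|b|/|g|^2)\right].\tag{14}$$

Let $\ell=\operatorname{Re}z-\operatorname{Im}z$, which is comparable to $|z|$ on $\Sigma(0)$. Define
$$m(\tau)=Mh\,(1+\ell^{-5/3})\,e^{-2\lambda\operatorname{Re}z}\asymp M\kappa|g|^2 .$$
Suppose that $|b|\le m(\tau)$ and that $M\kappa$ is small. Then (14) gives (13), so $\hat\tau\in\Sigma(Rh)$. In this step $\ln m$ decreases by at least $c\kappa$, with $c$ independent of $M$. Choose $M$ large, and then $R$ large and $h$ small so that $M\kappa$ is small on $\Sigma(Rh)$. Then
$$|\hat b-b|+m(\hat\tau)<m(\tau).\tag{15}$$

Start with $b_0=0$. Given a holomorphic $b_n$ with $|b_n|\le m$, consider the equation $\hat b=b_n(\hat\tau)$ for the unknown $b$. By (15) and Rouché's theorem it has exactly one root $b_{n+1}(\tau)$ in the disc $|b|<m(\tau)$. The root is simple, hence holomorphic in $\tau$. By uniqueness and induction it is real for real $\tau$.

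Points on the graph of $b_n$ satisfy $|b|\le m$ for $n$ steps. By Montel's theorem a subsequence of the $b_n$ converges, and its limit $b_s$ has the required property. ∎

Near the pole, $P$ will reduce to the recurrence
$$x_{n+1}-2x_n+x_{n-1}=-x_n^{-2}.\tag{16}$$
Put $c_0=(9/2)^{1/3}$ and $\varpi=e^{-2\pi i/3}$.

**Lemma 5.** *At most countably many complex solutions $(x_n)_{n\ge0}$ of (16) satisfy both $x_n\sim c_0n^{2/3}$ and $x_1=\varpi\bar x_0$.*

*Proof.* We first construct a family of solutions. Let $\Delta^2$ be the central second difference and $\xi_0(z)=c_0z^{2/3}$. Then $\Delta^2\xi_0+\xi_0^{-2}=O(z^{-10/3})$. The function $\xi=\xi_0+y$ solves $\Delta^2\xi=-\xi^{-2}$ if
$$y(z)=-\sum_{j\ge1}j\left[(\xi_0+y)^{-2}+\Delta^2\xi_0\right](z+j).$$
Use holomorphic functions on a far right half-plane, with norm $\sup(\operatorname{Re}z)^{4/3}|y|$. We have
$$\frac2{|\xi_0|^3}=\frac4{9|z|^2},\qquad\sum_{j\ge1}j(x+j)^{-10/3}\sim\frac9{28}x^{-4/3}.$$
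So on a large ball the right side is a contraction, with constant close to $1/7$. Hence
$$\xi(z)=c_0z^{2/3}+O\!\left((\operatorname{Re}z)^{-4/3}\right),\qquad\xi(\bar z)=\overline{\xi(z)}.\tag{17}$$
The recurrence extends $\xi$ meromorphically to $\mathbb C$. Put $\Psi(z)=(\xi(z),\xi(z+1))$.

Next we show that every solution with $x_n\sim c_0n^{2/3}$ belongs to this family. For large $n_0$, Rouché's theorem gives $z=o(n_0)$ with $\xi(z+n_0)=x_{n_0}$. The difference $y_n=x_n-\xi(z+n)$ satisfies $\Delta^2y_n=Q_ny_n$, where $n^2Q_n$ is close to $4/9$ for all $n\ge n_0$. Therefore
$$|y_{n+1}|+|y_{n-1}|\ge|2+Q_n||y_n|\ge2|y_n|.$$
The sequence $|y_n|$ is convex, vanishes at $n_0$, and is $o(n)$. So it vanishes for all $n\ge n_0$, and running (16) backward gives $(x_0,x_1)=\Psi(z)$.

Let $\mathcal R(x,y)=(\varpi y,\varpi x)$. If also $x_1=\varpi\bar x_0$, then $(x_0,x_1)=\mathcal R\Psi(\bar z)$. Suppose there were uncountably many such solutions. Then the curves $\Psi$ and $\mathcal R\Psi$ would have a nonisolated intersection, and so they would share a germ. We show that this is impossible.

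The germs of irreducible analytic curves in $\mathbb P^1\times\mathbb P^1$ form a disjoint union of Riemann surfaces, with charts given by normalization. The curve $\Psi$ lifts to a holomorphic map from $\mathbb C$ into this space.

This lift is injective. Otherwise the open mapping theorem gives $z\ne z'$ with $\Psi(z)=\Psi(z')$, where $z$ can be chosen so that $\xi$ has no zero or pole on $z+\mathbb Z$. Then $\xi(z+n)=\xi(z'+n)$ for all $n\ge0$. But by (17) their difference is asymptotic to $\frac23c_0(z-z')n^{-1/3}$. The lift of $\mathcal R\Psi$ is injective as well.

A shared germ would put both lifts in one connected Riemann surface. By uniformization, a connected Riemann surface containing a copy of $\mathbb C$ is either that copy or the sphere. So each lift omits at most one point, and
$$\mathcal R\Psi=\Psi\circ\mathcal M$$
for a Möbius map $\mathcal M$.

Let $f(x,y)=(y,\,2y-x-y^{-2})$. We have $f\Psi(z)=\Psi(z+1)$. Because $\varpi^3=1$, we also have $f\mathcal R\Psi(z)=\mathcal R\Psi(z-1)$. Hence $\mathcal M(z-1)=\mathcal M(z)+1$, which forces $\mathcal M(z)=\text{const}-z$. Thus $\mathcal M$ is an involution, and $\mathcal R^2\Psi=\Psi$. This is false, since $\mathcal R^2$ is multiplication by $\varpi^2\ne1$. ∎

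**Lemma 6.** *For every sufficiently small $\varepsilon$, the unstable curve of $O_{-1}$ crosses the stable curve of $O_0$ at $\varphi=0$, with a finite order of contact.*

*Proof.* By Lemma 4, near $\varphi=0$ the stable curve of $O_0$ contains a real analytic graph $v=v_s(\varphi)$, with $v_s(0)^2=W_\pi+O(h)$. By reversibility, $v=v_s(-\varphi)$ lies on the unstable curve of $O_{-1}$. The difference $v_s(\varphi)-v_s(-\varphi)$ is odd and analytic. So the lemma holds unless $v_s$ is even.

Suppose that $v_s$ is even for a sequence $\varepsilon\to0$. Then $b_s$ is even near $0$, so it is real on the imaginary axis near $0$. By analyticity it is real along the whole segment from $0$ to $i(\tau_*-2\pi Rh)$. On this segment both $\zeta$ and $v$ are real.

Fix $r\in[R,2R]$, and follow the orbit of Lemma 4 that starts at $z=-2\pi ihr$. Rescale by
$$z=2\pi hZ,\qquad\zeta=sX,\qquad2\pi ihv=sY,\qquad s=e^{i\pi/3}(8\pi^2\omega^2\varepsilon)^{1/3}.$$
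By (12) and (13), the rescaled iterates $(Z_n,X_n,Y_n)$ are bounded for each $n$. Pass to a subsequence along which they all converge. In the limit, (12) and (13) give
$$X_n=c_0Z_n^{2/3},\qquad|Y_n|\le C|X_n|/|Z_n|,\qquad|Z_{n+1}-Z_n-1|\le\min(\alpha/2,\,C/|Z_n|).$$
Here $Z_0=-ir$ and $|Z_n|\ge cR$. In particular $Z_n\sim n$. By (6) and (7), whose rescaled errors tend to zero,
$$Y_{n+1}=Y_n-(X_n+Y_n/2)^{-2},\qquad X_{n+1}=X_n+(Y_n+Y_{n+1})/2.$$

Put $x_n=X_n-Y_n/2$, so that $x_{n+1}=X_n+Y_n/2$. This sequence solves (16), and $x_n\sim c_0n^{2/3}$. Before the limit, $sx_0=\zeta-i\pi hv$ and $sx_1=\zeta+i\pi hv$ are complex conjugates. Hence $x_1=(\bar s/s)\bar x_0=\varpi\bar x_0$.

Different values of $r$ give different values of $x_0+x_1=2c_0(-ir)^{2/3}$. We have produced uncountably many solutions, contrary to Lemma 5. ∎

*Proof of Theorem 3.* Fix a small $\varepsilon$. We first pass from crossings to a transverse intersection, by a standard argument for analytic maps [13].

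By Moser's theorem [14], there are analytic coordinates near a saddle in which $P(x,y)=(\Lambda(I)x,\,y/\Lambda(I))$, where $I=xy$ and $\Lambda(0)>1$. Let an analytic arc $\Gamma$ cross the stable axis at $y_0\ne0$, and let an analytic arc $\Gamma'$ cross the unstable axis at $x_0\ne0$. Each arc has a half on which $I$ has the sign of $x_0y_0$. These halves are given by convergent Puiseux series $y_\Gamma(I)$ and $x_{\Gamma'}(I)$. The arc $P^n\Gamma$ meets $\Gamma'$ where
$$n\ln\Lambda(I)+\ln|I|-\ln|y_\Gamma(I)\,x_{\Gamma'}(I)|=0.$$
For large $n$ there is a root with $|I|\asymp\Lambda(0)^{-n}$. At this root, $I\,d/dI$ of the left side is $1+o(1)$. So the intersection is transverse.

Thus two consecutive crossings yield a transverse connection. Lemma 6 gives a crossing from $O_{-1}$ to $O_0$, and $S$ gives one from $O_0$ to $O_{-1}$. The chain $O_{-1}\to O_0\to O_{-1}\to O_0$ therefore yields a transverse heteroclinic orbit $\gamma_+$ along which $\varphi$ gains $2\pi$. Along $\gamma_-=S\gamma_+$ it loses $2\pi$.

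A point of the section determines a state of (1) through $\varphi$ modulo $4\pi$, and an even power of $P$ returns to the same section. On this cylinder, the two saddles and the translates of $\gamma_\pm$ form a compact hyperbolic set. For large even $N$, choose an $N$-step segment of $\gamma_+$ with both ends very close to saddles. Use its image under $S$ for $\gamma_-$, and use $N$ steps at a saddle for the symbol $0$.

Joining translates of these segments according to $\sigma$ gives a pseudo-orbit. By the shadowing lemma [15], it is followed closely by a unique true orbit. This orbit depends continuously on $\sigma$ and lies in a fixed compact hyperbolic set. Starting at $O_0$ gives (11).

Let $j_n\in\mathbb Z_2$ label the saddle visited at $t_n$, so that $j_{n+1}=j_n+\sigma_n$. With $j_0$ uniform, $(j_n,\sigma_n)$ is a stationary irreducible Markov chain. It induces an ergodic invariant measure of the flow. By uniqueness of shadowing, $S$ acts as $(j_n,\sigma_n)\mapsto(j_n+1,-\sigma_n)$.

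In case (i) this action preserves the law of the chain. The measure is then invariant under $S$, and Birkhoff's theorem gives MS almost surely, also conditionally on $j_0=0$. The same theorem gives $t_n/n\to\bar t\in(0,\infty)$. Between consecutive times $t_n$, the phase difference changes by a bounded amount. So (11) and Donsker's theorem with a change of time [16] give the Brownian limit. Its variance per unit time is $4\pi^2\Pr(\sigma_0\ne0)/\bar t$.

In case (ii), $\varphi(t)/t$ tends to a nonzero limit. Take $f(q,p)=f_0(q)\max(p,0)$, where $f_0$ is continuous, is supported in $|q|<1/2$, and has integral one. The $A_i$ stay near $1$, so $\int f(q_i,p_i)\,dt$ counts the turns of oscillator $i$ up to a bounded error. The two time averages differ, and the orbit is not MS.

Finally, the family (2) is the line $\varphi=0$. It meets the stable curve of $O_0$ transversally at $v_s(0)$, where $k=1+O(h)$. Take a typical sequence of either kind, and replace all its entries with $n\le n_0$ by zero. The new orbit is forward asymptotic to the old one, up to a time shift and possibly the symmetry $(q,p)\mapsto(-q,-p)$. It is therefore of the same kind.

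As $n_0\to\infty$, its initial point tends to $O_0$. Stable curves in a hyperbolic set vary continuously in the $C^1$ sense on compact pieces [15]. So its stable curve meets $\varphi=0$ at points tending to $(0,v_s(0))$. These points are the required initial conditions. ∎

In conclusion, the weak-coupling transition to MS in the model (1) occurs at the coupling (3), and its scaling laws are (4) and (5). The slips and the random walk that Wang and Hu observed are realized by a hyperbolic set, which exists at every sufficiently small coupling. Inside the critical layer, synchronized and unsynchronized chaotic orbits accumulate at the same initial condition, so a positive Lyapunov exponent does not by itself imply MS.

The results have three limitations. We have not estimated $\varepsilon_0$, so the theorems are not claimed at the particular parameters simulated in Ref. [2]. The laws (4) and (5) take $\varepsilon\to0$ before $k\to1$. We have also not shown that the chaotic orbits fill a positive volume. These questions, and the extension to large lattices, are left for future work.

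&nbsp;

[1] A. Hampton and D. H. Zanette, Phys. Rev. Lett. **83**, 2179 (1999).

[2] X. Wang and G. Hu, arXiv:nlin/0203048.

[3] X. Wang, M. Zhan, C.-H. Lai and G. Hu, Phys. Rev. E **67**, 066215 (2003).

[4] J. Tian, H. Qiu, G. Wang, Y. Chen and L.-B. Fu, arXiv:1312.2850.

[5] A. Ghosh, T. Shah and S. Chakraborty, arXiv:1805.04761.

[6] O. V. Gendelman and T. P. Sapsis, arXiv:1605.09603.

[7] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Ch. 22.

[8] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994).

[9] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982); Z. Shang, J. Dyn. Differ. Equ. **12**, 357 (2000).

[10] I. Baldomá, E. Fontich, M. Guardia and T. M. Seara, arXiv:1201.5152.

[11] V. F. Lazutkin, J. Math. Sci. **128**, 2687 (2005); V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

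[12] S. Ushiki, C. R. Acad. Sci. Paris A **291**, 447 (1980).

[13] R. C. Churchill and D. L. Rod, J. Differ. Equ. **37**, 23 (1980).

[14] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956).

[15] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995), Chs. 6 and 18.

[16] P. Billingsley, *Convergence of Probability Measures*, 2nd ed. (Wiley, 1999).
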